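\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Leb}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bp}{\mathbf p}

\title[Absolute continuity of self-similar measures]{An elementary proof of typical absolute continuity for non-homogeneous self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Saglietti, Shmerkin and Solomyak that a self-similar measure on the line is absolutely continuous for almost every super-critical choice of contraction ratios. The proof needs no additive combinatorics, no Fourier decay and no random convolutions. We show that failures of transversality are rare, and deduce that almost every small perturbation of the parameter either produces a density or raises the dimension by a fixed amount. The argument applies to every non-degenerate real-analytic one-parameter family.
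\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Non-homogeneous self-similar measures}

Let $\lam\in(0,1)^k$, let $t\in\R^k$, and let $\bp=(p_1,\dots,p_k)$ be a probability vector. These data determine a self-similar measure $\nu=\nu^{\bp}_{\lam,t}$, the Borel probability measure satisfying
\[
\nu=\sum_{i=1}^k p_i\,g_i\nu,\qquad g_i(y)=\lam_iy+t_i,
\]
where $g\nu$ is the push-forward of $\nu$ by $g$. Its similarity dimension is
\[
s(\lam,\bp)=\frac{\sum_i p_i\log p_i}{\sum_i p_i\log\lam_i}.
\]
If $s(\lam,\bp)<1$ the measure is singular, and the question is what typically happens when $s(\lam,\bp)>1$.

For Bernoulli convolutions, Solomyak \cite{Solomyak95} proved almost sure absolute continuity by developing the transversality method of Pollicott and Simon \cite{PollicottSimon95}; see also \cite{PS96,PS98,PeresSchlag00}. For unequal ratios, Neunh\"auserer \cite{Neun01} and Ngai and Wang \cite{NgaiWang05} used this method to treat part of the super-critical region. Transversality fails in general, and later progress came from Hochman's inverse theorem for entropy \cite{Hochman14}. Combined with Fourier decay, it settled the homogeneous case outside a zero-dimensional set of parameters \cite{Shmerkin14,ShSo16}. The general case is due to Saglietti, Shmerkin and Solomyak.

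\begin{theorem}[{\cite[Theorem 1.1]{SSS}}]\label{thm:main}
Let $k\ge2$, let $t_1,\dots,t_k\in\R$ be distinct, and let $\bp$ be a probability vector. Then $\nu^{\bp}_{\lam,t}$ is absolutely continuous for Lebesgue almost every $\lam\in(0,1)^k$ such that $s(\lam,\bp)>1$.
\end{theorem}

The proof in \cite{SSS} writes $\nu$ as an average of random infinite convolutions. It then establishes three theorems about these: exact dimensionality, a random version of Hochman's dimension theorem (based on the inverse theorem), and a random version of the Erd\H{o}s--Kahane estimate. The later papers \cite{KO23,SoSp} follow the same scheme, and we know of no other proof. The recent solution of the exact overlaps conjecture \cite{OpenAI,KK26} determines the dimension of $\nu$, but full dimension does not imply absolute continuity.

In this article we prove Theorem \ref{thm:main} without any of these tools. Apart from standard measure theory, we use the strong law of large numbers, basic complex analysis, and one integration by parts.

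\subsection{Outline of proof}

Let $\lam$ move along a ray, parametrized by $x$. Write $\nu_x$ for the self-similar measure, and $F(x)$ for the difference of two independent $\nu_x$-distributed points, whose symbolic codes stay fixed as $x$ varies. Transversality would say that $F$ and $F'$, suitably normalized, are never small together. We show only that they are seldom small together.

Fix a super-critical $x_0$ and put $\alpha=\dim\nu_{x_0}$; we need no information about this number. In this sketch, $\mathbf P$ refers to a random choice of the two codes and of $x$ near $x_0$. We discard atypical codes and ignore small losses in the exponents.

\begin{enumerate}
\item[i.] By self-similarity, an estimate at one scale propagates to all scales, and an estimate at one scale survives a small change of $x$. Hence $\mathbf P(|F|\le\delta)\lesssim\delta^\alpha$.

\item[ii.] For an analytic function with bounded order of vanishing, the set where $F$ and $F'$ are both small is a small fraction of the set where $F$ is small. This applies unless the two codes share a very long prefix, which is unlikely because the similarity dimension exceeds $1$. So $\mathbf P(|F|\le\delta,\ |F'|\le\delta)\lesssim\delta^{\alpha+c}$, where $c>0$ is locally uniform in $x_0$.

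\item[iii.] The last event is essentially decided by the digits down to scale $\delta$. Applying (i) to the remaining digits gives $\mathbf P(|F|\le\delta^3,\ |F'|\le\delta)\lesssim\delta^{3\alpha+c}$.

\item[iv.] Compare a smoothed version of $r^{-1}\mathbf P(|F|\le r)$ at the scales $r=\delta^3$ and $r/2$. Where $|F'|>\delta$ the two contributions nearly cancel, and the rest is controlled by (iii). It follows that for almost every $x$ near $x_0$, either $\nu_x$ is absolutely continuous or $\dim\nu_x\ge\alpha+\eps$, with $\eps>0$ depending only on $c$.
\end{enumerate}
Since $x_0$ is arbitrary, the last dichotomy forces absolute continuity almost everywhere.

Several ingredients have a history. Step (i) is a version of the lower semicontinuity of dimension; compare Hochman and Shmerkin \cite{HS12} and the submultiplicativity argument of Peres and Solomyak \cite{PS00}. Bounded order of vanishing has served as a substitute for transversality in \cite{PeresSchlag00,Hochman14}. Averaging a correlation integral over the parameter, after restricting to typical codes, comes from \cite{PS96,PS98}. Exploiting the cancellation of a mean-zero kernel in the parameter is the idea of Peres and Schlag \cite{PeresSchlag00}. What appears to be new is the bound on tangencies relative to the unknown dimension $\alpha$, and the resulting increment argument.

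\subsection{Analytic families of self-similar measures}

The special form of the rays plays no role, so we work in the following setting. Let $U\subset\R$ be an open interval, let $\lam_i:U\to(0,1)$ and $t_i:U\to\R$ be real-analytic for $1\le i\le k$, and let $\bp$ be a probability vector with positive entries. Put $\Omega=\{1,\dots,k\}^\N$, $\mu=\bp^\N$, and
\begin{equation}\label{eq:coding}
\Pi_x(\om)=\sum_{n=1}^\infty\lam_{\om_1}(x)\cdots\lam_{\om_{n-1}}(x)\,t_{\om_n}(x),\qquad
F_{\om,\tau}(x)=\Pi_x(\om)-\Pi_x(\tau).
\end{equation}
Then $\nu_x=\Pi_x\mu$ is the self-similar measure of the maps $g_{x,i}(y)=\lam_i(x)y+t_i(x)$. We denote its similarity dimension by $s(x)$.

\begin{definition}
The family is \emph{non-degenerate} if $F_{\om,\tau}$ is not identically zero on $U$ whenever $\om_1\ne\tau_1$.
\end{definition}

This is the usual hypothesis for analytic families \cite{Hochman14,ShSo16}.

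\begin{theorem}\label{thm:analytic}
In a non-degenerate family, $\nu_x$ is absolutely continuous for Lebesgue almost every $x\in U$ such that $s(x)>1$.
\end{theorem}

Zero-dimensional exceptional sets were obtained for homogeneous families in \cite{ShSo16} and, under somewhat different hypotheses, for families with constant ratios in \cite{KO23}. Theorem \ref{thm:analytic} lets unequal ratios and translations vary together but, like Theorem \ref{thm:main}, it asserts only that the exceptional set is null. We derive it from the following statement, in which $\dim$ is the lower Hausdorff dimension of a measure.

\begin{theorem}\label{thm:increment}
Consider a non-degenerate family and a point $a\in U$ with $s(a)>1$. There are a compact interval $I\subset U$ with $a$ in its interior, and a number $\eps>0$, such that every interior point $x_0$ of $I$ has a neighborhood in which almost every $x$ satisfies
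\[
\nu_x\text{ is absolutely continuous}\qquad\text{or}\qquad\dim\nu_x\ge\dim\nu_{x_0}+\eps .
\]
\end{theorem}

Section \ref{sec:notation} sets up notation. Sections \ref{sec:sublevel} and \ref{sec:nonconc} contain two independent estimates, which are combined in Section \ref{sec:tangencies}. The three theorems are proved in Section \ref{sec:ac}.

\section{Notation}\label{sec:notation}

We write $\Leb$ for Lebesgue measure and $B(y,r)=[y-r,y+r]$. For a nonzero finite Borel measure $\nu$ on $\R$,
\begin{equation}\label{eq:dim}
\dim\nu:=\inf\{\dim_HE: E\text{ Borel},\ \nu(E)>0\}
=\operatorname*{ess\,inf}_{y\sim\nu}\ \liminf_{r\downarrow0}\frac{\log\nu(B(y,r))}{\log r};
\end{equation}
for the equality see \cite[Chapter 10]{Falconer97}. In particular $0\le\dim\nu\le1$.

A finite word $u=u_1\dots u_m$ has length $|u|=m$ and defines a cylinder $[u]\subset\Omega$. We put $p_u=p_{u_1}\cdots p_{u_m}$, $\lam_u=\lam_{u_1}\cdots\lam_{u_m}$ and $g_{x,u}=g_{x,u_1}\circ\dots\circ g_{x,u_m}$. The prefix of $\om$ of length $m$ is $\om|m$.

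Until Theorem \ref{thm:increment} is proved, we fix a non-degenerate family and a point $a$ with $s(a)>1$. After an affine change of parameter we may assume that $a=0$, that $[-6,6]\subset U$, and that:
\begin{itemize}
\item the $\lam_i$ and $t_i$ extend holomorphically to a neighborhood of $D=\{z\in\mathbb C:|z|\le6\}$, with $|\lam_i|<1$ on $D$;
\item for some $\kappa\in(0,1/3)$ we have $s(x)>1+3\kappa$ on $I:=[-1,1]$.
\end{itemize}

Constants implicit in $O(\cdot)$ may depend on the family, and on the objects $\eps,x_0,J,N,G$ and the cutoff functions chosen below. They never depend on the scale, on the points $x,y$, or on the words and sequences involved.

The series \eqref{eq:coding} converges uniformly on $D\times\Omega$. So the $F_{\om,\tau}$ are holomorphic and uniformly bounded on $D$, and they depend continuously on $(\om,\tau)$ in the supremum norm. By Cauchy's estimates,
\begin{equation}\label{eq:C2}
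|F_{\om,\tau}|+|F'_{\om,\tau}|+|F''_{\om,\tau}|=O(1)\quad\text{on }I.
\end{equation}
For every finite word $u$ we also have
\begin{equation}\label{eq:prefix}
F_{u\om,u\tau}=\lam_uF_{\om,\tau}\quad\text{and}\quad\lam_u'=O(|u|\lam_u)\quad\text{on }I.
\end{equation}

\section{Sublevel sets of analytic functions}\label{sec:sublevel}

Let $\F=\{F_{\om,\tau}:\om_1\ne\tau_1\}$. In this section we prove the estimate that replaces transversality.

\begin{proposition}\label{prop:sublevel}
There is $\gamma\in(0,1)$ with the following property. For every compact interval $J\subset I$ of positive length there is $C_1\ge1$ such that, for all $F\in\F$ and $\eta>0$,
\[
\Leb\{x\in J:|F(x)|\le\eta,\ |F'(x)|\le\eta\}\le C_1\eta^\gamma\,\Leb\{x\in J:|F(x)|\le C_1\eta\}.
\]
\end{proposition}

A standard factorization reduces the problem to polynomials.

\begin{lemma}\label{lem:factor}
There is an integer $K\ge2$ such that every $F\in\F$ can be written as $F=PH$, where $P$ is a real monic polynomial of degree at most $K$, and $H$, $1/H$, $H'$ are $O(1)$ on $I$.
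\end{lemma}

\begin{proof}
Each $F\in\F$ is real-analytic and not identically zero on $U$, so $\max_I|F|>0$. The set $\{(\om,\tau):\om_1\ne\tau_1\}$ is compact. Hence there are $c_0,C_0>0$ such that $\max_I|F|\ge c_0$ and $\max_D|F|\le C_0$ for all $F\in\F$.

Let $P$ be the monic polynomial whose roots are the zeros of $F$ in $\{|z|<2\}$, with multiplicity. It is real because $F$ is real on $I$. Put $d=\deg P$ and $H=F/P$. We have $|P|\le3^d$ on $I$ and $|P|\ge4^d$ on $\partial D$, so by the maximum principle
\[
c_03^{-d}\le\max_I|H|\le\max_D|H|\le C_04^{-d}.
\]
This bounds $d$ by a constant $K$. It also bounds $H$ on $D$, and hence $H'$ on $I$. Finally, $\log(C_0/|H|)$ is non-negative and harmonic on $\{|z|<2\}$, and is at most $\log(3^KC_0/c_0)$ at some point of $I$. By Harnack's inequality it is $O(1)$ on all of $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sublevel}]
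Take $\gamma=K^{-2}$. For $\eta$ bounded away from $0$ the claim holds with a large $C_1$, so we may assume that $\eta$ is small in terms of the family and $J$. Write $F=PH$ as in Lemma \ref{lem:factor}. The set on the left-hand side is contained in
\[
E=\{x\in J:|P(x)|\le C\eta,\ |P'(x)|\le C\eta\}
\]
for a constant $C$. We may assume that $C\eta<1$ and $\Leb(E)>0$; as $P$ is monic, this forces $\deg P\ge2$. Every boundary point of $E$ is an endpoint of $J$ or a root of one of $P\pm C\eta$, $P'\pm C\eta$. So $E$ is a union of $O(1)$ intervals. Let $E_0$ be a longest one, and $\ell$ its length. Each point of $E$ is within $(C\eta)^{1/K}$ of a complex root of $P$, whence $\ell=O(\eta^{1/K})$.

Put $L=\ell^{1-1/K}$. Since $\eta$ is small, $\ell\le L\le\Leb(J)$, and there is an interval $E_1$ of length $L$ with $E_0\subset E_1\subset J$. Lagrange interpolation of $P'$ at $K$ equally spaced points spanning $E_0$ gives
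\[
P'=O\bigl(\eta(L/\ell)^{K-1}\bigr)=O(\eta/L)\quad\text{on }E_1.
\]
Integrating from a point of $E_0$, we find that $P$, and therefore $F$, is $O(\eta)$ on all of $E_1$. On the other hand,
\[
\Leb(E)=O(\ell)=O(\ell^{1/K}L)=O(\eta^\gamma)\,\Leb(E_1).\qedhere
\]
\end{proof}

\section{Non-concentration near a given parameter}\label{sec:nonconc}

Fix $x_0\in(-1,1)$ and $\eps\in(0,1)$, and put
\[
\alpha=\dim\nu_{x_0},\qquad\rho=\prod_{i=1}^k\lam_i(x_0)^{p_i}.
\]
For $G\subset\Omega$, let $G_n\supset G$ denote the union of the cylinders of length $n$ that meet $G$. We show that typical sequences obey a Frostman bound with exponent close to $\alpha$, between any two scales and uniformly for $x$ near $x_0$.

\begin{proposition}\label{prop:nonconc}
There are $N\in\N$, a compact interval $J\subset I$ with $x_0$ in its interior, and closed sets $G^{(1)}\subset G^{(2)}\subset\cdots$ whose union has full $\mu$-measure, such that the following hold for each $G=G^{(M)}$ and all $x\in J$.
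\begin{enumerate}
\item[(i)] If $|u|=m$ and $[u]$ meets $G$, then
\[
M^{-1}\rho^{(1+\eps)m}\le\lam_u(x)\le M\rho^{(1-\eps)m}\quad\text{and}\quad p_u\le M\rho^{(1+3\kappa)m}.
\]
\item[(ii)] If $0\le m\le n$ are multiples of $N$, $|u|=m$ and $y\in\R$, then
\[
\mu\{\om\in[u]\cap G_n:\Pi_x(\om)\in B(y,\rho^n)\}=O\bigl(p_u\,\rho^{\alpha(n-m)-\eps n}\bigr).
\]
\end{enumerate}
\end{proposition}

Put $\theta=\eps/4$. Choose $Y=[-R,R]$ so large that $g_{x,i}(Y)\subset Y$ and $|\Pi_x(\om)|\le R-1$ for all $x\in I$, all $i$ and all $\om$. We first record the dimension of $\nu_{x_0}$ in an inequality at a single scale, in a form that can be iterated.

\begin{lemma}\label{lem:weights}
There are $N\in\N$, a neighborhood $J\subset I$ of $x_0$, and numbers $b_v>0$ indexed by the words of length $N$, such that
\begin{gather}
\sum_{|v|=N}\frac{p_v}{b_v}\,\mathbf 1_{g_{x,v}(Y)}\le\mathbf 1_Y\quad\text{for all }x\in J,\label{eq:packing}\\
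\sum_{|v|=N}p_v\log b_v=(\alpha-2\theta)N\log\rho.\label{eq:mean}
\end{gather}
\end{lemma}

\begin{proof}
For the moment let $N$ be arbitrary. Put $r_N=\rho^{(1-\theta)N}$ and $y_v=g_{x_0,v}(0)$. Call a word $v$ of length $N$ \emph{good} if $R\lam_v(x_0)<r_N$. By continuity, there is a neighborhood $J$ of $x_0$, depending on $N$, such that $g_{x,v}(Y)\subset B(y_v,r_N)$ for all good $v$ and all $x\in J$. Define
\[
b_v=\begin{cases}2\nu_{x_0}(B(y_v,3r_N))&\text{if $v$ is good},\\ 2&\text{otherwise},\end{cases}
\]
so that $2p_v\le b_v\le2$.

The left-hand side of \eqref{eq:packing} vanishes outside $Y$. Given $x\in J$ and $y\in Y$, let $V$ be the set of good $v$ with $y\in g_{x,v}(Y)$. If $v,w\in V$ then $|y_v-y_w|\le2r_N$, so $\Pi_{x_0}([w])\subset B(y_v,3r_N)$. Thus $b_v\ge2\sum_{w\in V}p_w$ for each $v\in V$, and the good words contribute at most $1/2$ to the sum at $y$. So do the other words, and \eqref{eq:packing} follows.

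By the law of large numbers, for $\mu$-almost every $\om$ the word $\om|N$ is good for all large $N$, and then $b_{\om|N}\le2\nu_{x_0}(B(\Pi_{x_0}(\om),4r_N))$. Hence \eqref{eq:dim} gives
\[
\liminf_{N\to\infty}\frac{\log(b_{\om|N}/2)}{N\log\rho}\ge(1-\theta)\alpha\ge\alpha-\theta\quad\text{for $\mu$-almost every }\om.
\]
These quotients are non-negative. By Fatou's lemma we can therefore fix $N$ so large that \eqref{eq:mean} holds with $\le$ in place of $=$. Multiplying all the $b_v$ by a suitable constant, which is at least $1$, gives equality and preserves \eqref{eq:packing}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonconc}]
Take $N$, $J$ and $b_v$ from Lemma \ref{lem:weights}. Shrink $J$ to a compact interval around $x_0$ on which $\rho^{\theta/2}\le\lam_i(x)/\lam_i(x_0)\le\rho^{-\theta/2}$ for all $i$. Extend $b$ to words of length divisible by $N$ by the rule $b_{uv}=b_ub_v$. Since $\mathbf 1_{g_{x,uv}(Y)}=\mathbf 1_{g_{x,v}(Y)}\circ g_{x,u}^{-1}$, induction shows that \eqref{eq:packing} remains true with any multiple of $N$ in place of $N$.

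Let $G^{(M)}$ consist of those $\om$ for which every prefix $u=\om|m$ satisfies the inequalities in (i), for all $x\in J$ and with $\theta$ in place of $\eps$, and also
\begin{equation}\label{eq:b}
M^{-1}\rho^{\alpha m}\le b_u\le M\rho^{(\alpha-3\theta)m}\quad\text{if }N\mid m.
\end{equation}
These sets are closed, increase with $M$, and satisfy (i). By the law of large numbers and \eqref{eq:mean}, almost surely
\[
\frac{\log\lam_{\om|m}(x_0)}{m\log\rho}\to1,\qquad
\frac{\log p_{\om|m}}{m\log\rho}\to s(x_0)>1+3\kappa,\qquad
\frac{\log b_{\om|m}}{m\log\rho}\to\alpha-2\theta,
\]
the last limit being along multiples of $N$. So their union has full measure.

To prove (ii), we first use the smaller radius $r=M^{-1}\rho^{(1+\theta)n}$. Let $V$ be the set of words $v$ of length $n-m$ such that $[uv]$ meets $G$ and $\Pi_x([uv])$ meets $B(y,r)$. For $v\in V$ we have $r\le\lam_{uv}(x)$. As $|\Pi_x|\le R-1$, this gives $y\in g_{x,uv}(Y)$, that is, $g_{x,u}^{-1}(y)\in g_{x,v}(Y)$. By the iterated form of \eqref{eq:packing}, $\sum_{v\in V}p_v/b_v\le1$. Moreover, $b_v=b_{uv}/b_u\le M^2\rho^{\alpha(n-m)-3\theta n}$ for $v\in V$, by \eqref{eq:b}. Therefore
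\[
\mu\{\om\in[u]\cap G_n:\Pi_x(\om)\in B(y,r)\}\le p_u\sum_{v\in V}p_v\le M^2p_u\,\rho^{\alpha(n-m)-3\theta n}.
\]
A ball of radius $\rho^n$ is covered by $O(\rho^{-\theta n})$ balls of radius $r$, and (ii) follows.
\end{proof}

\section{An estimate for tangencies}\label{sec:tangencies}

From now on we take
\[
\eps=\kappa\gamma/20,
\]
with $\gamma$ from Proposition \ref{prop:sublevel}. It is essential that \emph{$\eps$ does not depend on $x_0$}. Fix $x_0\in(-1,1)$, let $\alpha,\rho,N,J$ and $G=G^{(M)}$ be as in Section \ref{sec:nonconc}, and put $\sigma=\Leb\times\mu\times\mu$.

\begin{proposition}\label{prop:tangencies}
For $0<\delta\le1$, let
\begin{align*}
W_\delta&=\{(x,\om,\tau)\in J\times G\times G:|F_{\om,\tau}(x)|\le\delta^3\},\\
Z_\delta&=\{(x,\om,\tau)\in W_\delta:|F'_{\om,\tau}(x)|\le\delta\}.
\end{align*}
Then $\sigma(W_\delta)=O(\delta^{3\alpha-3\eps})$ and $\sigma(Z_\delta)=O(\delta^{3\alpha+6\eps})$.
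\end{proposition}

Both sets increase with $\delta$. We may thus assume, for the rest of this section, that $\delta=\rho^n$ where $n$ is a large multiple of $N$. We begin with the case in which the function and its derivative are subject to the same bound.

\begin{lemma}\label{lem:coarse}
The set
\[
T=\{(x,\om,\tau)\in J\times G_n\times G:|F_{\om,\tau}(x)|\le\delta^{1-2\eps},\ |F'_{\om,\tau}(x)|\le\delta^{1-2\eps}\}
\]
satisfies $\sigma(T)=O(\delta^{\alpha+10\eps})$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:nonconc}(i), the pairs $(\om,\tau)\in G_n\times G$ that share their first $\lceil(1-\kappa)n\rceil$ symbols have measure
\[
O(\delta^{(1+3\kappa)(1-\kappa)})=O(\delta^{1+\kappa})=O(\delta^{\alpha+10\eps}).
\]
This is the only place where super-criticality is needed.

Consider any other pair in $G_n\times G$. Its longest common prefix $u$ has length $m<(1-\kappa)n$, and $F_{\om,\tau}=\lam_uF$ for some $F\in\F$. By Proposition \ref{prop:nonconc}(i),
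\[
M^{-1}\rho^m\delta^{\eps}\le\lam_u\le M\rho^m\delta^{-\eps}\quad\text{on }J.
\]
Put $\eta=\rho^{-m}\delta^{1-4\eps}$. Then $\eta\le\delta^{\kappa-4\eps}$, so $\eta^\gamma\le\delta^{16\eps}$. If $(x,\om,\tau)\in T$, then \eqref{eq:prefix} gives
\[
|F(x)|+|F'(x)|=O\bigl(n\delta^{1-2\eps}/\lam_u(x)\bigr)=O(n\delta^\eps\eta),
\]
which is at most $\eta$ because $n$ is large. In the other direction, $|F(x)|\le C_1\eta$ implies $|F_{\om,\tau}(x)|\le C_1M\delta^{1-5\eps}$. Proposition \ref{prop:sublevel} therefore yields
\begin{equation}\label{eq:slice}
\Leb\{x:(x,\om,\tau)\in T\}\le C_1\delta^{16\eps}\,\Leb\{x\in J:|F_{\om,\tau}(x)|\le C_1M\delta^{1-5\eps}\}.
\end{equation}

For fixed $x\in J$ and $\tau$, cover $B(\Pi_x(\tau),C_1M\delta^{1-5\eps})$ by $O(\delta^{-5\eps})$ balls of radius $\delta$. Proposition \ref{prop:nonconc}(ii), applied to the empty word, shows that
\[
\mu\{\om\in G_n:|F_{\om,\tau}(x)|\le C_1M\delta^{1-5\eps}\}=O(\delta^{\alpha-6\eps}).
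\]
By Fubini's theorem, the right-hand side of \eqref{eq:slice} has integral $O(\delta^{\alpha+10\eps})$ over $G_n\times G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tangencies}]
The bound for $W_\delta$ follows from Proposition \ref{prop:nonconc}(ii), applied with the lengths $0$ and $3n$ and with $y=\Pi_x(\tau)$.

Now fix $x\in J$ and $\tau\in G$, and let $Z_{x,\tau},T_{x,\tau}\subset\Omega$ be the corresponding sections of $Z_\delta$ and $T$. Suppose that a cylinder $[u]$ of length $n$ contains a point $\om\in Z_{x,\tau}$. Then $[u]\subset G_n$. For every $\xi\in[u]$, we get from \eqref{eq:C2}, \eqref{eq:prefix} and Proposition \ref{prop:nonconc}(i) that
\[
|F_{\xi,\om}(x)|+|F'_{\xi,\om}(x)|=O(n\lam_u(x))=O(n\delta^{1-\eps}).
\]
Since $F_{\xi,\tau}=F_{\xi,\om}+F_{\om,\tau}$ and $n$ is large, the whole cylinder $[u]$ lies in $T_{x,\tau}$. On the other hand, Proposition \ref{prop:nonconc}(ii) with the lengths $n$ and $3n$ gives
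\[
\mu(Z_{x,\tau}\cap[u])=O(\delta^{2\alpha-3\eps})\,\mu([u]).
\]
Summing over these cylinders, we obtain $\mu(Z_{x,\tau})=O(\delta^{2\alpha-3\eps})\,\mu(T_{x,\tau})$. Integration in $x$ and $\tau$, together with Lemma \ref{lem:coarse}, gives $\sigma(Z_\delta)=O(\delta^{3\alpha+7\eps})$, which is enough.
\end{proof}

\section{Absolute continuity of self-similar measures}\label{sec:ac}

We keep the notation of Section \ref{sec:tangencies}. Fix a smooth function $\varphi$ with $\mathbf 1_{[-1/2,1/2]}\le\varphi\le\mathbf 1_{[-1,1]}$, and write $\varphi_r(y)=r^{-1}\varphi(y/r)$. Fix also a smooth $\zeta:\R\to[0,1]$ that is supported in the interior of $J$ and equals $1$ on an open interval $J_0\ni x_0$. Like $J$, these are chosen independently of $M$. Define the averaged correlation integral
\[
A(r)=\int_{J\times G\times G}\zeta(x)\,\varphi_r(F_{\om,\tau}(x))\,d\sigma(x,\om,\tau).
\]

\begin{lemma}\label{lem:difference}
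For $0<r\le1$ we have $A(r/2)-A(r)=O(r^{\alpha+2\eps-1})$.
\end{lemma}

\begin{proof}
We have $\varphi_{r/2}(y)-\varphi_r(y)=r^{-1}\psi(y/r)$, where $\psi=\varphi_{1/2}-\varphi$. The function $\psi$ is supported in $[-1,1]$ and has integral zero, so it has a primitive $\Psi$ supported in $[-1,1]$.

Put $\delta=r^{1/3}$. Given $F=F_{\om,\tau}$, split $\zeta=\zeta_1+\zeta_2$ with $\zeta_1=\zeta\cdot\varphi(F'/\delta)$. The first part is estimated trivially:
\[
\int\zeta_1\,r^{-1}\psi(F/r)\,dx=O(\delta^{-3})\,\Leb\{x\in J:|F|\le\delta^3,\ |F'|\le\delta\}.
\]
On the support of $\zeta_2$ we have $|F'|\ge\delta/2$, and $\zeta_2'=O(\delta^{-1})$ by \eqref{eq:C2}. So $\zeta_2/F'$, extended by zero, is smooth and compactly supported, with derivative $O(\delta^{-2})$. Integrating by parts,
\[
\int\zeta_2\,r^{-1}\psi(F/r)\,dx=-\int\Bigl(\frac{\zeta_2}{F'}\Bigr)'\,\Psi(F/r)\,dx=O(\delta^{-2})\,\Leb\{x\in J:|F|\le\delta^3\}.
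\]
We add the two estimates, integrate over $G\times G$, and apply Proposition \ref{prop:tangencies}:
\[
A(r/2)-A(r)=O\bigl(\delta^{-3}\sigma(Z_\delta)+\delta^{-2}\sigma(W_\delta)\bigr)
=O\bigl(\delta^{3\alpha+6\eps-3}+\delta^{3\alpha-3\eps-2}\bigr).
\]
The first term equals $r^{\alpha+2\eps-1}$, and it dominates because $9\eps<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:increment}]
We show that $J_0$ is the required neighborhood of $x_0$. Let $\nu_{x,M}=\Pi_x(\mu|_G)$, where $G=G^{(M)}$. Then $\nu_{x,M}(E)\uparrow\nu_x(E)$ as $M\to\infty$, for every Borel set $E$. For fixed $M$ and $j\ge1$, put
\[
Q_j(x)=\int\nu_{x,M}(B(y,2^{-j}))\,d\nu_{x,M}(y).
\]
By the choice of $\varphi$ and $\zeta$,
\begin{equation}\label{eq:Q}
\int_{J_0}Q_j(x)\,dx\le2^{1-j}A(2^{1-j}).
\end{equation}

Suppose first that $\alpha+2\eps>1$. Summing Lemma \ref{lem:difference} over dyadic scales shows that $A(2^{1-j})$ is bounded. By \eqref{eq:Q} and Fatou's lemma, $\liminf_j2^jQ_j(x)<\infty$ for almost every $x\in J_0$. The functions $f_j=\nu_{x,M}*(2^j\mathbf 1_{[0,2^{-j}]})$ satisfy $\|f_j\|_2^2\le2^jQ_j(x)$, and the measures $f_j\,dy$ converge weakly to $\nu_{x,M}$. For such $x$ a subsequence of $(f_j)$ is bounded in $L^2$, so $\nu_{x,M}$ has an $L^2$ density. Letting $M\to\infty$, we conclude that $\nu_x$ is absolutely continuous for almost every $x\in J_0$.

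Suppose now that $\alpha+2\eps\le1$. The same summation gives $\int_{J_0}Q_j=O(j2^{-(\alpha+2\eps)j})$, so
\[
\int_{J_0}\sum_{j\ge1}2^{(\alpha+\eps)j}Q_j(x)\,dx<\infty.
\]
Hence, for almost every $x\in J_0$, we have $2^{(\alpha+\eps)j}\nu_{x,M}(B(y,2^{-j}))\to0$ for $\nu_{x,M}$-almost every $y$. By \eqref{eq:dim}, $\nu_{x,M}$ then vanishes on all Borel sets of Hausdorff dimension less than $\alpha+\eps$. Letting $M\to\infty$, we conclude that $\dim\nu_x\ge\alpha+\eps$ for almost every $x\in J_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
The set $\{x\in U:s(x)>1\}$ is covered by the interiors of countably many intervals $I$ given by Theorem \ref{thm:increment}. Fix one of them, with its $\eps$, and let $S$ be the set of its interior points $x$ for which $\nu_x$ is not absolutely continuous. Then $S$ is the union of the finitely many sets
\[
S_j=\{x\in S:j\eps\le\dim\nu_x<(j+1)\eps\},\qquad 0\le j\le1/\eps.
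\]
If $x_0$ and $x$ lie in the same $S_j$, then both alternatives in Theorem \ref{thm:increment} fail. So every $x_0\in S_j$ has a neighborhood that meets $S_j$ in a null set. Countably many such neighborhoods cover $S_j$. Hence each $S_j$ is null, and so is $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p_i=0$, then neither the measure nor its similarity dimension depends on $\lam_i$, and we may delete the index $i$. If only one index remains, then $s(\lam,\bp)=0$ and there is nothing to prove. So we assume that all $p_i$ are positive.

Let $E$ be the set of $\lam\in(0,1)^k$ for which $s(\lam,\bp)>1$ and $\nu^{\bp}_{\lam,t}$ is not absolutely continuous. This set is Borel. Indeed, each map $\lam\mapsto\nu^{\bp}_{\lam,t}*\varphi_{1/n}$ is continuous into $L^1(\R)$, and $\nu^{\bp}_{\lam,t}$ is absolutely continuous exactly when these convolutions form a Cauchy sequence in $L^1(\R)$.

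Given a unit vector $e\in\R^k$ with positive entries, consider the family
\[
\lam_i(x)=xe_i,\qquad t_i(x)=t_i,\qquad 0<x<1/\max_ie_i.
\]
If $\om_1\ne\tau_1$, then $F_{\om,\tau}(x)\to t_{\om_1}-t_{\tau_1}\ne0$ as $x\downarrow0$, so the family is non-degenerate. By Theorem \ref{thm:analytic}, $E$ meets every ray from the origin in a set of zero length. Integration in polar coordinates shows that $E$ has zero Lebesgue measure.
\end{proof}

\begin{remark}
The same limit as $x\downarrow0$ shows that the family $\lam_i(x)=x^{\beta_i}$, $x\in(0,1)$, with distinct constant translations is non-degenerate for any $\beta_i>0$. Thus Theorem \ref{thm:analytic} also contains the refinement of Theorem \ref{thm:main} along these curves, \cite[Proposition 6.1]{SSS}.
\end{remark}

\end{document}
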